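\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lev}{lev}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[The $p$-rationality of Deligne--Lusztig characters]
{A short proof of Hung's theorem on the\\ $p$-rationality of
Deligne--Lusztig characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hung proved that a Deligne--Lusztig character $\chi=R_{\bT}^{\bG}(\theta)$
of degree prime to $p$ has the same $p$-rationality level as $\theta$,
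unless both levels are at most~$1$. We prove this in a few lines from one
observation: the Galois group of $\QQ(\theta)/\QQ(\chi)$ acts freely on the
Weyl group orbit of~$\theta$. The same argument gives a sharp bound on the
drop in level when nothing is assumed about the degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a connected reductive group over $\overline{\FF}_r$, where $r$
is a prime. Let $F$ be a Steinberg endomorphism of $\bG$, and $\bT$ an
$F$-stable maximal torus. Put
\[
 G=\bG^F,\qquad T=\bT^F,\qquad W=N_{\bG}(\bT)^F/T .
\]
The group $T$ is abelian of order prime to $r$, and $W$ acts on $\Irr(T)$.
For $\theta\in\Irr(T)$ we write $W\theta$ for its orbit and
$R(\theta)=R_{\bT}^{\bG}(\theta)$ for its Deligne--Lusztig character.

For a virtual character $f$ of a finite group, $\QQ(f)$ is the field
generated by its values. The \emph{conductor} $c(f)$ is the least $n\ge1$
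with $\QQ(f)\subseteq\QQ(\zeta_n)$, where $\zeta_n$ is a primitive $n$th
root of unity. Since $\QQ(\zeta_m)\cap\QQ(\zeta_n)=\QQ(\zeta_{\gcd(m,n)})$,
we have $\QQ(f)\subseteq\QQ(\zeta_m)$ if and only if $c(f)\mid m$. Fix a
prime $p$. The \emph{$p$-rationality level} of $f$ is
$\lev(f)=\nu_p(c(f))$, where $\nu_p$ is the $p$-adic valuation.

\begin{theorem}[Hung {\cite[Theorem~A]{H}}]\label{thm:main}
Let $\theta\in\Irr(T)$, and suppose that $\chi=R(\theta)$ has degree prime
to $p$. Then $\lev(\chi)=\lev(\theta)$ whenever
$\max\{\lev(\theta),\lev(\chi)\}\ge2$. Otherwise both $\chi$ and $\theta$
are almost $p$-rational, that is, of level at most $1$.
\end{theorem}

\subsection*{The known proof}
The only earlier proof we know is that of \cite[\S\S2--3]{H}, which Hung
credits in part to conversations with Malle. It uses the character formula
to pass from $\chi$ to $\Ind_T^G(\theta)$, restricts to a Sylow
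$p$-subgroup, and sorts the irreducible constituents by level. It then
needs three lemmas on an auxiliary invariant due to Isaacs and Navarro, the
$\ell$-invariant. The central one, \cite[Lemma~2.2]{H}, rests on a double
coset congruence and a counting lemma, taken from two other papers.

\subsection*{What is new}
We replace that argument by the following divisibility, which involves no
prime $p$ and no hypothesis on the degree.

\begin{proposition}\label{prop:orbit}
Let $\theta\in\Irr(T)$ and $\chi=R(\theta)$. Then
$\QQ(\chi)\subseteq\QQ(\theta)$, and $[\QQ(\theta):\QQ(\chi)]$ divides
$|W\theta|$.
\end{proposition}

Section~\ref{sec:proof} contains the complete proofs of
Proposition~\ref{prop:orbit} and Theorem~\ref{thm:main}. They use no
auxiliary invariant, Sylow subgroup, ordinary induction or double coset,
and no result from \cite{H}.

The other two sections are complements. The one textbook fact that we use
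and \cite{H} does not is the scalar product formula;
Section~\ref{sec:variant} shows that our argument also works without it.
Section~\ref{sec:general} extends Theorem~\ref{thm:main} to characters of
arbitrary degree. We do not address Hung's conjecture on Lusztig induction
from general Levi subgroups.

The ingredients are standard. That $R$ commutes with Galois automorphisms
is recorded, for example, in \cite[Lemma~2.1]{SFV}. In the case of complex
conjugation, this is combined with the scalar product formula in
\cite[\S5.1]{V} to decide when an irreducible $\pm R(\theta)$ is real.
Counting Galois orbits on a set of characters is also a familiar device;
see \cite[\S3]{SFV} and \cite[Lemma~2.1]{H}. Our point is that counting on
the set $W\theta$ gives Theorem~\ref{thm:main} at once.

\section{The proof}\label{sec:proof}

We use three basic properties of Deligne--Lusztig characters. They hold
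for every Steinberg endomorphism; see \cite[\S2.2]{GM}.

\begin{enumerate}
\item[(a)] \emph{Rational coefficients.} There are numbers
$\alpha(g,t)\in\QQ$, independent of $\theta$, such that
\[
 R(\theta)(g)=\sum_{t\in T}\alpha(g,t)\,\theta(t)\qquad(g\in G).
\]
This comes directly from the definition: $|T|\,\alpha(g,t)$ is a Lefschetz
number \cite[Proposition~7.2.3]{C}, and hence an integer.

\item[(b)] \emph{Scalar product} (\cite[Theorem~6.8]{DL},
\cite[Theorem~7.3.4]{C}). For $\theta,\theta'\in\Irr(T)$,
\[
 \langle R(\theta),R(\theta')\rangle=|\{w\in W: w\theta=\theta'\}| .
\]

\item[(c)] \emph{Degree} (\cite[Theorem~7.1]{DL},
\cite[Theorem~7.5.1]{C}). We have $R(\theta)(1)=\pm|G:T|_{r'}$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:orbit}]
By (b),
\begin{equation}\label{eq:fibre}
 \{\theta'\in\Irr(T): R(\theta')=\chi\}=W\theta .
\end{equation}
Indeed, if $\theta'\in W\theta$ then $R(\theta')-\chi$ has norm $0$, and
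otherwise $R(\theta')$ and $\chi$ are orthogonal and nonzero.

By (a), we have $\QQ(\chi)\subseteq\QQ(\theta)$. Let
$\Gamma=\Gal(\QQ(\theta)/\QQ(\chi))$. Every $\theta'\in W\theta$ has the
same set of values as $\theta$, and for $\sigma\in\Gamma$ property (a)
gives $R(\sigma\circ\theta')=\sigma\circ\chi=\chi$. So $\Gamma$ acts on
$W\theta$, by \eqref{eq:fibre}. The action is free, because the values of
each $\theta'$ generate $\QQ(\theta)$. Hence $|\Gamma|$ divides
$|W\theta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=c(\theta)$, a divisor of $|T|$. Since $\theta$ is linear,
$\QQ(\theta)$ is a cyclotomic field, so $\QQ(\theta)=\QQ(\zeta_n)$. By
Proposition~\ref{prop:orbit}, $c(\chi)$ divides $n$, and thus
$\lev(\chi)\le\lev(\theta)$.

If the theorem fails, then $p^2\mid n$ and $c(\chi)\mid n/p$. So
$\QQ(\chi)$ lies in $\QQ(\zeta_{n/p})$, and
$[\QQ(\zeta_n):\QQ(\zeta_{n/p})]=p$ because $p^2\mid n$. By
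Proposition~\ref{prop:orbit}, $p$ divides $|W\theta|$, hence $|W|$, hence
$|G:T|$. Also $p\ne r$, since $p$ divides $|T|$. Now (c) gives
$p\mid\chi(1)$, a contradiction.
\end{proof}

\section{A variant without the scalar product formula}\label{sec:variant}

The same count can be made using only the facts about $R(\theta)$ that are
used in \cite{H}. In place of (b) we take the following formula
\cite[Propositions~7.5.3 and~7.5.4]{C}.

\begin{enumerate}
\item[(b$'$)] If $s\in G$ is semisimple, then
$R(\theta)(s)=\pm\Ind_T^G(\theta)(s)\big/|C_{\bG}^\circ(s)^F|_r$.
\end{enumerate}

\begin{proof}[Second proof of Theorem~\ref{thm:main}]
By (a), $\lev(\chi)\le\lev(\theta)$, so we may assume that
$a=\lev(\theta)\ge2$. Then $p\ne r$, so $p\nmid|G:T|$ by (c), and the Sylow
$p$-subgroup $P$ of $T$ is a Sylow subgroup of $G$. Put
$N=N_G(P)\supseteq T$. Let $\lambda=\theta|_P$, a character of order $p^a$,
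and let $f$ be the sum of the characters in the orbit $N\lambda$.

Let $s\in P$. Its $G$-conjugates in $T$ are exactly its $N$-conjugates, by
Burnside's fusion argument. Indeed, if $s^g\in T$, then $P$ and $P^g$ are
Sylow subgroups of $C_G(s^g)$. So $gh\in N$ for some $h\in C_G(s^g)$, and
$s^g=s^{gh}$.

It follows that $\Ind_T^G(\theta)(s)$ and $f(s)$ are both positive rational
multiples of $\sum_{x\in N}\lambda(s^x)$. Thus $\QQ(\chi|_P)=\QQ(f)$, by
(b$'$). By linear independence of characters, $\Gal(\QQ(\lambda)/\QQ(f))$
acts on $N\lambda$, and the action is free as before. Hence
$[\QQ(\zeta_{p^a}):\QQ(\chi|_P)]$ divides $|N\lambda|$, which divides
$|N:T|$ and is prime to $p$. Since $a\ge2$, the field $\QQ(\chi|_P)$ is
therefore not contained in $\QQ(\zeta_{p^{a-1}})$. So $c(\chi|_P)=p^a$, and
$\lev(\chi)\ge a$.
\end{proof}

\section{Characters of arbitrary degree}\label{sec:general}

\begin{corollary}\label{cor:general}
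For every prime $p$ and every $\theta\in\Irr(T)$, the character
$\chi=R(\theta)$ satisfies
\[
 \lev(\chi)\le\lev(\theta)\le\max\{1,\lev(\chi)\}+\nu_p(|W\theta|).
\]
In particular, the conclusion of Theorem~\ref{thm:main} holds whenever
$p\nmid|W\theta|$.
\end{corollary}

\begin{proof}
The first inequality holds because $\QQ(\chi)\subseteq\QQ(\theta)$. Put
$n=c(\theta)$, $a=\lev(\theta)$ and $b=\max\{1,\lev(\chi)\}$. We may assume
that $a>b$. Then $c(\chi)$ divides $m=n/p^{a-b}$, and
$[\QQ(\zeta_n):\QQ(\zeta_m)]=p^{a-b}$ because $p\mid m$. By
Proposition~\ref{prop:orbit}, $p^{a-b}$ divides $|W\theta|$.
\end{proof}

Thus, if $p$ does not divide the order of the Weyl group of $\bG$, the
conclusion of Theorem~\ref{thm:main} holds for all Deligne--Lusztig
characters of $G$.

\begin{example}[A case not covered by Theorem~\ref{thm:main}]
Let $G=\GL_3(q)$ and $T\cong\FF_q^\times\times\FF_{q^2}^\times$, and let
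$p$ be odd with $p^2\mid q-1$. Every $R(\theta)$ has degree $\pm(q^3-1)$,
which is divisible by $p$. But $|W|=2$, so $\lev(R(\theta))=\lev(\theta)$
whenever $\lev(\theta)\ge2$.
\end{example}

\begin{example}[The bound is sharp]
Let $p$ be odd, $b=\nu_p(q-1)\ge1$, and $d=p^e$ with $e\ge1$. Let
$G=\GL_d(q)$ and $T\cong\FF_{q^d}^\times$. Then $W$ is cyclic of order $d$,
generated by $t\mapsto t^q$. The powers of $q$ modulo $p^{b+e}$ are exactly
the $p^e$ residues congruent to $1$ modulo $p^b$. In particular $p^{b+e}$
divides $q^d-1$, so we may choose $\theta$ of order $p^{b+e}$. Then
\[
 W\theta=\{\theta^k: k\equiv1 \bmod p^b\},\qquad |W\theta|=p^e .
\]
By (a) and \eqref{eq:fibre}, an automorphism $\sigma$ of $\QQ(\theta)$
fixes $\chi=R(\theta)$ if and only if $\sigma\circ\theta\in W\theta$. Hence
$\QQ(\chi)=\QQ(\zeta_{p^b})$. So $\lev(\chi)=b$ and $\lev(\theta)=b+e$, and
the second inequality of Corollary~\ref{cor:general} is an equality.
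\end{example}

\end{document}
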